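\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the Carleman factorization of layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Kang, Miyanishi and Putinar proved that the double layer operator of a smooth, closed hypersurface is the single layer operator times a self-adjoint pseudo-differential operator of order zero. The second factor has an explicit principal symbol, and it is smoothing in the plane. We derive this theorem directly from the two integral kernels, in all dimensions at once. A linear substitution turns both kernels, without remainder, into combinations of fixed functions with elementary Fourier transforms, so that no kernel is expanded asymptotically and no symbol of a layer potential is quoted. An independent argument, free of microlocal analysis, gives the factorization with a bounded self-adjoint factor on boundaries of class $C^2$.
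\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two integral operators govern classical potential theory on the smooth boundary $\Gamma$ of a bounded domain $\Omega\subset\R^d$, $d\geq2$: the single layer operator $S$ and the double layer operator $K$. The adjoint $K^\ast$ is known as the Neumann-Poincar\'e operator. In general it is not symmetric on $L^2(\Gamma)$, and its spectral theory rests on Plemelj's identity
\begin{equation}\label{Plemelj}
SK^\ast=KS .
\end{equation}
Ando, Kang, Miyanishi and Putinar \cite{AKMP} put forward the stronger relation
\begin{equation}\label{fac}
K=SA,\qquad A=A^\ast ,
\end{equation}
which they trace to Carleman \cite{Carleman} for plane curves and to Krein \cite{Krein} for abstract operators. Their factorization theorem \cite[Theorem 5.1]{AKMP} says that $A$ is smoothing if $d=2$, and that for $d\geq3$ it is a pseudo-differential operator ($\Psi$DO) of order zero with principal symbol
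\begin{equation}\label{symbolA}
\sigma_0(A)(x,\xi)=\sum_{j=1}^{d-1}\kappa_j(x)-\frac{L(\xi,\xi)}{|\xi|_x^2}.
\end{equation}
Here $\kappa_j$ are the principal curvatures and $L$ is the second fundamental form. A first consequence is that the eigenfunction expansion of $K^\ast$ converges in operator norm.

The substance of the theorem is that $S$ and $K$ are $\Psi$DOs with known symbols. In \cite{AKMP} this is taken from the literature, notably from Ola \cite{Ola}, and the planar case is quoted separately. The derivations known to us proceed by expansion. Miyanishi \cite{Miyanishi} expands the kernel of $K$ for $d=3$ and finds its symbol modulo Hilbert-Schmidt operators by means of surface Riesz transforms. The full pseudo-differential property is obtained in \cite{MR}, and recently in \cite{JKM}, from an asymptotic series of homogeneous kernels. Ammari, Chow and Liu \cite{ACL} compute the symbols in arbitrary dimension in geodesic coordinates. Alternatively, one can start from the second term of the symbol of the Dirichlet to Neumann map \cite[Chapter 12, Proposition C.1]{Taylor}.

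The purpose of this note is to replace these expansions by an identity. For $x,y\in\Gamma$ in a small chart, we multiply the difference of their coordinates by a matrix depending smoothly on both points, and obtain a vector $z\in\R^{d-1}$ of length exactly $|x-y|$. The kernels of $S$ and $K$ then become
\begin{equation}\label{idea}
E_0(z)\qquad\text{and}\qquad -Qz\cdot\nabla E_0(z),
\end{equation}
where $E_0$ is the Newtonian kernel restricted to a hyperplane, and $Q$ is a smooth matrix function representing $L$ on the diagonal. The Fourier transform of $E_0$ is $1/(2|\xi|)$, and applying the linear vector field $-Qz\cdot\nabla$ to $E_0$ multiplies this transform by
$$\tr Q-\frac{Q\xi\cdot\xi}{|\xi|^2}.$$
This is \eqref{symbolA}. For $d=2$ the second function in \eqref{idea} does not depend on $z$, which is why $A$ is smoothing. Beyond this computation we use only the classical jump formulae, Green's formula and the textbook rules of pseudo-differential calculus.

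The substitution is Kuranishi's trick, familiar from the proof that $\Psi$DOs are invariant under changes of coordinates \cite[Chapter 3]{GS}. For curves it amounts to the usual splitting of the logarithmic kernel \cite{Kress}. A related reduction of layer potentials on rough surfaces, valid modulo compact operators, is found in \cite{HMT}, and the Fourier transform \eqref{Ejk} appears for $d=3$ in \cite{Miyanishi}. Our contribution is to apply one exact substitution to both kernels.

Section \ref{preliminaries} lists the standard facts we need. Section \ref{kernels} treats a linear substitution in a fixed kernel, and Section \ref{factorization} completes the proof of the theorem. The last two subsections are not needed for that proof. They contain an elementary derivation of \eqref{fac} with $A$ bounded, and the passage to the spectral resolution.

\section{Preliminaries}\label{preliminaries}

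\subsection{Potentials and jump formulae}

We write $m=d-1$, $\omega$ for the area of the unit sphere of $\R^d$, $n$ for the outer unit normal and $d\sigma$ for the surface measure of $\Gamma$. The sign of $L$ is chosen so that spheres have positive curvatures, and covectors are identified with vectors by the metric. The Newtonian kernel, normalized by $\Delta E=-\delta$, is
$$E(x)=\frac1{2\pi}\log\frac1{|x|}\quad(d=2),\qquad E(x)=\frac{|x|^{2-d}}{(d-2)\omega}\quad(d\geq3).$$
In both cases $\nabla E(x)=-x/(\omega|x|^d)$. Put $S_f(x)=\int_\Gamma E(x-y)f(y)\,d\sigma(y)$ and $Sf=S_f|_\Gamma$. As in \cite{AKMP}, $K$ is the integral operator on $\Gamma$ with kernel
\begin{equation}\label{K}
-2\,\frac{\partial}{\partial n_y}E(x-y)=\frac{2\,n_y\cdot(y-x)}{\omega|x-y|^d}.
\end{equation}
Both operators are compact on $L^2(\Gamma)$, and $S=S^\ast$.

Suppose that $\Gamma$ is at least $C^2$ and $f$ is H\"older continuous. Then $S_f$ is continuous on $\R^d$ and harmonic off $\Gamma$. Its gradient extends continuously to $\Gamma$ from the interior ($i$) and from the exterior ($e$), and
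\begin{equation}\label{jump}
\partial_nS_f^i=\tfrac12(f-K^\ast f),\qquad \partial_nS_f^e=-\tfrac12(f+K^\ast f);
\end{equation}
see \cite[Chapter 4]{DLM}. Green's formula gives
$$\langle f-K^\ast f,Sg\rangle=2\int_\Omega\nabla S_f\cdot\overline{\nabla S_g}\,dx .$$
The right side is a Hermitian form, so $SK^\ast$ is self-adjoint, which is \eqref{Plemelj}. For $d\geq3$, Green's formula on both sides of $\Gamma$ gives
\begin{equation}\label{energy}
\langle Sf,f\rangle=\int_{\R^d}|\nabla S_f|^2\,dx .
\end{equation}
Hence $Sf=0$ forces $\nabla S_f=0$, and then $f=0$ by \eqref{jump}. In the plane $S$ may have a kernel. This is avoided in \cite{AKMP} by rescaling $\Omega$ so that $S>0$. We shall assume only that $S$ is injective.

\subsection{Pseudo-differential calculus}

We use two general rules, for which see \cite[Chapter I]{Shubin}. All our $\Psi$DOs are classical, and $\sigma_0$ denotes the principal symbol.

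\smallskip
(P1) Let $U\subset\R^m$ be open. Let $a(u,v,\xi)$ be smooth on $U\times U\times\R^m$ and homogeneous of degree $r$ for large $|\xi|$, locally uniformly in $(u,v)$. Then the oscillatory integral
$$(2\pi)^{-m}\int e^{i(u-v)\cdot\xi}a(u,v,\xi)\,d\xi$$
is the kernel of a $\Psi$DO of order $r$, whose principal symbol equals $a(u,u,\xi)$ for large $|\xi|$. An operator on $\Gamma$ whose kernel is smooth off the diagonal is a $\Psi$DO if it is one in some chart around each point.

\smallskip
(P2) On a closed manifold, orders add and principal symbols multiply under composition. Smoothing operators form an ideal, and operators of order zero are bounded on every Sobolev space $H^s$. A formally self-adjoint elliptic $\Psi$DO which is injective on $C^\infty$ is bijective there, and its inverse is a $\Psi$DO with the reciprocal principal symbol.

\section{Kernels under a linear substitution}\label{kernels}

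Let $h$ be a tempered, locally integrable function on $\R^m$, continuous off the origin. We say that $h$ \emph{has symbol} $p$ if its Fourier transform $\hat h(\xi)=\int e^{-iz\cdot\xi}h(z)\,dz$ agrees on $\xi\neq0$ with a smooth function $p$, homogeneous of degree $-1$.

The basic example is $E_0(z)=E(z,0)$, $z\in\R^m$. By the classical formulae for the transforms of $|z|^{1-m}$ and $\log|z|$ \cite[Chapter II]{GelfandShilov},
\begin{equation}\label{E0}
E_0\quad\text{has symbol}\quad\frac1{2|\xi|}.
\end{equation}
Next, let
$$E_{jk}(z)=\frac{z_jz_k}{\omega|z|^d}=-z_j\partial_kE_0=\delta_{jk}E_0-\partial_k(z_jE_0).$$
The last expression is also valid in the sense of distributions, since $z_jE_0\in W^{1,1}_{\rm loc}$. Thus $\hat E_{jk}=\delta_{jk}\hat E_0+\xi_k\partial_j\hat E_0$, that is,
\begin{equation}\label{Ejk}
E_{jk}\quad\text{has symbol}\quad\frac1{2|\xi|}\Big(\delta_{jk}-\frac{\xi_j\xi_k}{|\xi|^2}\Big).
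\end{equation}

\begin{proposition}\label{substitution}
Let $h$ have symbol $p$, and let $U\subset\R^m$ be a ball centered at $0$. On $U\times U$, let $c$ be a smooth function and $B$ a smooth, symmetric, positive definite matrix function with $B(0,0)=I$. Then
$$c(u,v)\,h\big(B(u,v)(u-v)\big)$$
is the kernel of a $\Psi$DO of order $-1$, whose principal symbol at $u=0$ is $c(0,0)p(\xi)$.
\end{proposition}

\begin{proof}
Choose $\psi\in C_c^\infty(\R^m\setminus\{0\})$ such that $\chi(\xi)=\sum_{j\geq0}\psi(2^{-j}\xi)$ equals $1$ for large $|\xi|$. The distribution $(1-\chi)\hat h$ has compact support. Its inverse transform is therefore smooth and contributes a smooth kernel, so we may assume $\hat h=\chi p$. With $B=B(u,v)$, a linear change of variable in the Fourier inversion formula gives
\begin{equation}\label{amplitude}
h\big(B(u-v)\big)=(2\pi)^{-m}\int e^{i(u-v)\cdot\xi}\,\frac{(\chi p)(B^{-1}\xi)}{\det B}\,d\xi .
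\end{equation}
Multiply by $c$ and apply (P1).

To justify \eqref{amplitude}, note that for each dyadic piece of $\chi p$ it is an absolutely convergent identity, valid at every $(u,v)$. The $j$-th piece of $h$ is $2^{j(m-1)}h_0(2^jz)$, where $h_0$ is the Schwartz function with $\hat h_0=\psi p$. On a compact subset of $U\times U$ we have $|B(u-v)|\asymp|u-v|$, so the $j$-th left side has $L^1$ norm $O(2^{-j})$ there. Hence the left sides can be summed in $L^1_{\rm loc}$, while the right sides sum to the oscillatory integral.
\end{proof}

\section{Analysis of the Neumann-Poincar\'e operator}

\subsection{The factorization}\label{factorization}

We can now prove Theorem 5.1 of \cite{AKMP}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with smooth boundary $\Gamma$. If $d=2$, assume that $S$ is injective. Then
$$K=SA,\qquad K^\ast=AS,$$
where $A$ is bounded and self-adjoint on $L^2(\Gamma)$. The factor $A$ is a $\Psi$DO of order zero with principal symbol \eqref{symbolA}, and it is smoothing if $d=2$.
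\end{theorem}

\begin{proof}
Fix $x_0\in\Gamma$. Parametrize $\Gamma$ near $x_0$ by a map $\varphi$, defined on a small ball $U\subset\R^m$, such that $\varphi(0)=x_0$ and $\varphi'(0)$ is an isometry. Then $d\sigma=J(v)\,dv$ with $J(0)=1$. Let $x=\varphi(u)$ and $y=\varphi(v)$. Since $n_y$ is orthogonal to the range of $\varphi'(v)$, Taylor's formula gives
$$x-y=M(u-v),\qquad 2\,n_y\cdot(y-x)=R(u-v)\cdot(u-v),$$
with the smooth matrix functions of $(u,v)$
$$M=\int_0^1\varphi'(v+t(u-v))\,dt,\qquad R=-2\int_0^1(1-t)\,n_y\cdot\varphi''(v+t(u-v))\,dt .$$
At $(0,0)$ we have $M^TM=I$, and $R$ is the matrix of $L$ at $x_0$. Shrink $U$ so that $M^TM$ is positive definite on $U\times U$, and put
$$B=(M^TM)^{1/2},\qquad Q=B^{-1}RB^{-1},\qquad z=B(u-v).$$
The matrices $B$ and $Q$ are smooth, and
$$|x-y|=|z|,\qquad 2\,n_y\cdot(y-x)=Qz\cdot z .$$
Therefore the kernels of $S$ and $K$ with respect to $dv$ are exactly
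\begin{equation}\label{exact}
J(v)\,E_0(z)\qquad\text{and}\qquad J(v)\sum_{j,k}Q_{jk}(u,v)\,E_{jk}(z).
\end{equation}
Both kernels are smooth off the diagonal of $\Gamma\times\Gamma$. By Proposition \ref{substitution}, \eqref{E0} and \eqref{Ejk}, the operators $S$ and $K$ are $\Psi$DOs of order $-1$, and at the arbitrary point $x_0$
\begin{equation}\label{symbols}
\sigma_0(S)=\frac1{2|\xi|},\qquad \sigma_0(K)=\frac1{2|\xi|}\Big(\tr L-\frac{L(\xi,\xi)}{|\xi|^2}\Big).
\end{equation}
If $d=2$, then $E_{11}=1/(2\pi)$, so the kernel of $K$ in \eqref{exact} is smooth.

The operator $S$ is elliptic, self-adjoint and injective on $C^\infty(\Gamma)$. By (P2), $A=S^{-1}K$ is a $\Psi$DO of order zero, hence bounded, and it is smoothing if $d=2$. Its principal symbol is the quotient $\sigma_0(K)/\sigma_0(S)$, which is \eqref{symbolA}. Finally, \eqref{Plemelj} gives $A=S^{-1}K=K^\ast S^{-1}=A^\ast$ on $C^\infty(\Gamma)$, and hence on $L^2(\Gamma)$.
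\end{proof}

\begin{remark}
The hypothesis made for $d=2$ cannot be dropped. Suppose that $K=SA$ with $A$ bounded, and let $Sf=0$. Then $K^\ast f=A^\ast Sf=0$. But $f$ is smooth by ellipticity, and $S_f=0$ in $\Omega$ by the maximum principle, so \eqref{jump} gives $K^\ast f=f$. Thus $f=0$.
\end{remark}

\begin{remark}
On the unit sphere $2\,n_y\cdot(y-x)=|x-y|^2$. For $d\geq3$ this gives $K=(d-2)S$, in agreement with \eqref{symbolA} and \eqref{symbols}. The factor $\frac12$ in $\sigma_0(K)$ is missing from \cite[Section 2.3]{AKMP}, but the symbol of $A$ stated there is the correct one.
\end{remark}

\subsection{The bounded factor without microlocal analysis}

Spectral analysis in $L^2(\Gamma)$ requires only that $A$ be bounded and self-adjoint. This much follows from a Rellich identity and linear algebra.

Rellich identities entered the theory of layer potentials through Verchota's work \cite{Verchota}. They are used in \cite{GKLP}, following H\"ormander, to compare the Dirichlet to Neumann map with the boundary Laplacian. Goffeng, Helsing and Sundqvist \cite{GHS} use one to exclude negative eigenvalues of $K^\ast$, under a positivity condition on the matrix $T$ below for a gradient field. The linear algebra is the standard argument for Lyapunov's equation (see \cite{Bhatia}), applied to $SA+AS=K+K^\ast$.

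Let $\Gamma$ be of class $C^2$. Put $D=\R^d$ if $d\geq3$. If $d=2$, let $D$ be the open unit disk and assume $\overline\Omega\subset D$. In this setting $S>0$ on $L^2(\Gamma)$ \cite[Chapter 8]{McLean}, and for real H\"older densities
\begin{equation}\label{energyD}
\int_D|\nabla S_f|^2\,dx\leq\langle Sf,f\rangle .
\end{equation}
For $d\geq3$ this is \eqref{energy}. For $d=2$ we have $S_f=a_0\log r+\sum_{k\neq0}a_kr^{-|k|}e^{ik\theta}$ on $r\geq1$, so the additional term in Green's formula is
$$\int_{\partial D}S_f\,\partial_rS_f\,d\theta=-2\pi\sum_k|k||a_k|^2\leq0 .$$

Choose a real $C^1$ vector field $V$, compactly supported in $D$ and equal to $n$ on $\Gamma$. With $V'$ its Jacobian matrix, let
$$T=(\dv V)I-V'-(V')^T,\qquad \tau=\sup_{x\in D}\|T(x)\| .$$

\begin{theorem}\label{bounded}
In this setting $K=SA$, where $A$ is self-adjoint on $L^2(\Gamma)$ and $\|A\|\leq\tau$.
\end{theorem}

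\begin{proof}
The kernels are real, so we work with real functions. Let $f$ be H\"older continuous and $w=S_f$. Off $\Gamma$, the field $W=|\nabla w|^2V-2(V\cdot\nabla w)\nabla w$ satisfies $\dv W=T\nabla w\cdot\nabla w$. On either side of $\Gamma$ we have $W\cdot n=|\nabla_\Gamma w|^2-(\partial_nw)^2$, and the tangential gradient $\nabla_\Gamma w$ does not jump. The divergence theorem and \eqref{jump} give
$$\int_DT\nabla w\cdot\nabla w\,dx=\int_\Gamma\big[(\partial_nw^e)^2-(\partial_nw^i)^2\big]\,d\sigma=\langle K^\ast f,f\rangle .$$
By \eqref{energyD},
\begin{equation}\label{form}
|\langle Kf,f\rangle|\leq\tau\langle Sf,f\rangle .
\end{equation}

Take an orthonormal basis of eigenfunctions of $S$. They are H\"older continuous, because a power of the weakly singular operator $S$ maps $L^2(\Gamma)$ into a H\"older class. Let $\pi_N$ be the orthogonal projection onto the span $H_N$ of the first $N$ of them, and define $A_N=S^{-1}\pi_NK$ on $H_N$. There $SA_NS=\pi_NKS$ is symmetric by \eqref{Plemelj}, so $A_N$ is symmetric. If $A_Nf=\mu f$ with $0\neq f\in H_N$, then
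$$\langle Kf,f\rangle=\langle SA_Nf,f\rangle=\mu\langle Sf,f\rangle,$$
and \eqref{form} gives $|\mu|\leq\tau$. Hence $\|A_N\|\leq\tau$.

For $f,g\in H_N$ we have $\langle Kf,S^{-1}g\rangle=\langle A_Nf,g\rangle$. The left side is thus a symmetric form of norm at most $\tau$ on the dense subspace $\bigcup_NH_N$. It equals $\langle Af,g\rangle$ for a self-adjoint $A$ with $\|A\|\leq\tau$. Replacing $g$ by $Sg$ gives $K=SA$.
\end{proof}

\subsection{Spectral resolution}

For completeness we deduce the norm convergent expansion, by the argument of \cite[Section 3.2]{AKMP}.

\begin{corollary}
Assume $S>0$ and the hypotheses of Theorem \ref{main} or of Theorem \ref{bounded}. The non-zero eigenvalues $\lambda_j$ of $K^\ast$, repeated according to multiplicity, have eigenfunctions $f_j$ such that $g_j=Sf_j$ satisfy $Kg_j=\lambda_jg_j$, $\langle f_j,g_\ell\rangle=\delta_{j\ell}$, and
\begin{equation}\label{resolution}
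K^\ast=\sum_j\lambda_j\langle\cdot,g_j\rangle f_j
\end{equation}
in operator norm. If $\Gamma$ is smooth, the series converges in the norm of $\mathcal L(L^2(\Gamma),H^s(\Gamma))$, for every $s$ when $d=2$ and for $s\leq\frac12$ when $d\geq3$.
\end{corollary}

\begin{proof}
The operator $C=\sqrt SA\sqrt S$ is compact and self-adjoint. Let $(\phi_j)$ be an orthonormal basis of $(\ker C)^\perp$ with $C\phi_j=\lambda_j\phi_j$, and put $f_j=\lambda_j^{-1}A\sqrt S\phi_j$. Then $\sqrt Sf_j=\phi_j$ and $g_j=\sqrt S\phi_j$, which gives the eigenvalue and biorthogonality relations. No eigenfunction is missed, since $\sqrt SK^\ast=C\sqrt S$ and $\sqrt S$ is injective.

Let $P_N$ be the orthogonal projection onto $\ker C\oplus\operatorname{span}\{\phi_j:j<N\}$. As $A\sqrt S$ vanishes on $\ker C$,
$$K^\ast-\sum_{j<N}\lambda_j\langle\cdot,g_j\rangle f_j=A\sqrt S\,(I-P_N)\sqrt S .$$
Now $P_N\to I$ strongly and $\sqrt S$ is compact, so $\|(I-P_N)\sqrt S\|\to0$. For smooth $\Gamma$ it remains to note that $A\sqrt S:L^2\to H^s$ is bounded in the stated range. For $d=2$ this holds because $A$ is smoothing. For $d\geq3$ we have $\|\sqrt Sf\|^2=\langle Sf,f\rangle\leq{\rm const}\,\|f\|_{H^{-1/2}}^2$. By duality $\sqrt S$ maps $L^2$ boundedly into $H^{1/2}$, where $A$ is bounded.
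\end{proof}

Convergence of \eqref{resolution} in stronger Sobolev norms is also stated for $d\geq3$ in \cite[Section 5.1]{AKMP}. That statement is separate from the factorization theorem and is not proved here.

\end{document}
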